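\documentclass[10pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newenvironment{Proof}{\removelastskip\vskip12pt plus 1pt\noindent\em Proof. \rm}{\hspace*{\fill}\ $\Box$\vskip12pt plus 1pt}
\newcommand{\ad}{{\rm ad\,}}
\newcommand{\gr}{{\rm gr\,}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\un}{\underline n}

\begin{document}

\title{\bf Generators of finite simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite dimensional simple Lie algebra over a finite field of characteristic $p>3$ is generated by two elements. If the algebra is of classical type, then any nonzero element can serve as one of the two.
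\end{abstract}

\section{Introduction}

Every finite simple group is generated by two elements. By a theorem of Guralnick and Kantor, one of them may be any element different from 1 (\cite{GK}). Thompson showed that a finite group is solvable if all its 2-generated subgroups are.

It is natural to ask for the same results on Lie algebras. For complex simple Lie algebras 2-generation is due to Kuranishi (\cite{Ku}). Guralnick, Kunyavski\u\i, Plotkin and Shalev asked whether every finite dimensional simple Lie algebra of positive characteristic is 2-generated (\cite[Question 2.3]{GKPS}). Bois proved this for algebraically closed fields of characteristic $p>3$, and he showed that in a classical algebra over such a field one generator can be prescribed (\cite{Bo}). His arguments use Zariski density, which is not available over a finite field.

Over finite fields only special families have been settled. Cantor, Jezernik and Zozaya treated $\mathfrak{sl}(n)$ (\cite{CJZ}). Very recently Choudhary, Kishnani and Singh treated the split Chevalley algebras of the other types in odd characteristic (\cite{CKS}). These papers do not cover the twisted classical algebras, the algebras of Cartan type or the Melikian algebras. The analogue of Thompson's theorem is known for infinite fields, with restrictions on the characteristic (\cite{GKNP}, \cite{GKPS}; see also \cite{BTV}).

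In this paper we prove the following for all finite fields of characteristic $p>3$.
\begin{enumerate}
\item Every finite dimensional simple Lie algebra is generated by two elements (Theorem \ref{main}).
\item In a simple Lie algebra of classical type, split or not, every nonzero element belongs to a generating pair (Theorem \ref{classical}).
\item A finite dimensional Lie algebra is solvable if all its 2-generated subalgebras are solvable (Theorem \ref{thompson}).
\end{enumerate}
The pairs in 1.\ and 2.\ generate the algebra even as a ring, that is, without multiplication by scalars. We do not treat $p=2,3$. There the first statement is false, as $\mathfrak{psl}(4)$ for $p=2$ and $\mathfrak{psl}(3)$ for $p=3$ show (\cite{CJZ}). The second statement fails for Witt algebras in several variables, already over algebraically closed fields (\cite{Bo}).

\bigskip

We fix notation and collect the results which will be used without proof. Lie algebras are finite dimensional, $p>3$ is a prime, and $F$ is an algebraic closure of $\F_p$.

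In Sections 2--4, $L$ is a simple Lie algebra over a finite field of characteristic $p$. Its centroid is a finite field $k$, of order $q=p^d$ say, and $M:=L\otimes_kF$ is simple. We write $\sigma$ for the automorphism $\lambda\mapsto\lambda^q$ of $F$, and also for the semilinear automorphism ${\rm Id}\otimes\sigma$ of $M$. Thus $L$ is the set of fixed points of $\sigma$. Every $\sigma^e$-stable subspace of $M$ is spanned by $\sigma^e$-fixed vectors.

By the classification theorem of Block, Wilson, Strade and Premet, $M$ is classical, of Cartan type, or a Melikian algebra (\cite{PS08}; see \cite{PS06} for a survey). In the first case we say that $L$ is of {\em classical type}.

In the other cases $M$ carries a {\em natural filtration} $(M_{(i)})$, which is uniquely determined by the multiplication of $M$. The graded algebra $G:=\gr M$ satisfies $X\subset G\subset\hat X$, where the pair $(X,\hat X)$ is one of
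\begin{gather*}
(W(m;\un),W(m;\un)),\qquad (S(m;\un)^{(1)},CS(m;\un))\quad(m\ge3),\\
(H(m;\un)^{(2)},CH(m;\un))\quad(m=2r),\qquad (K(m;\un)^{(1)},K(m;\un))\quad(m=2r+1),\\
({\cal M}(\un),{\cal M}(\un))\quad(m=2,\ p=5),
\end{gather*}
with the natural gradings. For this and for the following properties see \cite[\S\S4.2, 4.3]{St04} and \cite[\S3]{PS06}.
\begin{enumerate}
\item[(G1)] $X$ is simple and is the last term of the derived series of $G$. One has $G_i=X_i$ for $i<0$, and $X_{-1}$ generates $X_-:=\sum_{i<0}X_i$.
\item[(G2)] No nonzero element of $G_i$, $i\ge0$, centralizes $X_{-1}$.
\item[(G3)] $X_0$ acts on $X_{-1}$ as $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{sp}$, $\mathfrak{csp}$, $\mathfrak{gl}$ in the five respective cases.
\item[(G4)] If $G\ne X$, then $m\ge2$, $\dim G/X\le m+2$ and $\dim X\ge p^m-2$. In particular $(\dim G/X)^2<\dim X$ in all cases.
\end{enumerate}
These algebras are built from the divided power algebra ${\cal O}(m;\un)$. It has the basis $x^{(c)}$, $0\le c\le\tau$, where $\tau:=(p^{n_1}-1,\ldots,p^{n_m}-1)$. We denote the unit multi-indices by $e_i$.

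\bigskip

Our procedure is the one by which Strade determined the nonsolvable Lie algebras of small dimension over finite fields (\cite{St07}). One passes to the centroid and to the algebraic closure, analyses the algebra there by tori and filtrations, and returns to the finite field through forms and primary decompositions. We apply it to pairs of elements instead of multiplication tables.

The first generator will have its eigenvalues in a large extension of $k$, and it will split the second generator into enough components to generate $M$. This splitting is Kuranishi's device. Normal bases were used to carry it out for $\mathfrak{sl}(n)$ in \cite{CJZ}, and the use of components at the two ends of a grading goes back to \cite{Bo}. Section 2 contains the criterion, Section 3 treats the classical algebras, and Section 4 the remaining ones. Section 5 draws the consequences.

\section{Separating elements}

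\begin{lemm}\label{normal}
Let $g\in\F_p[T]$ be monic of degree $r\ge1$ with $g(0)\ne0$. There is $\lambda\in F$ with $g(\sigma)\lambda=0$ such that $\Lambda:=\sum_i\F_p\,\sigma^i\lambda$ has dimension $r$ and the sum
\begin{equation}\label{direct}
\Lambda+\Lambda^p+\cdots+\Lambda^{p^{d-1}}
\end{equation}
is direct.
\end{lemm}
\begin{Proof}
Choose $N$ with $T^N-1=gh$, $h\in\F_p[T]$. Let $\varphi$ be the $p$-th power map, so that $\sigma=\varphi^d$. Let $\theta$ generate a normal basis of $\F_{q^N}$ over $\F_p$. With $T$ acting as $\varphi$, the annihilator of $\theta$ is generated by $T^{dN}-1$. Hence the annihilator of $\lambda:=h(\sigma)\theta$ is generated by $g(T^d)$. Therefore the elements $\varphi^j\sigma^i\lambda$ ($0\le j<d$, $0\le i<r$) are linearly independent over $\F_p$.
\end{Proof}

\begin{defi}
An element $a\in L$ is called {\em separating} if the eigenvalues of $\ad a$ on $M$ lie in an $\F_p$-subspace $\Lambda\subset F$ for which the sum (\ref{direct}) is direct.
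\end{defi}

\begin{prop}\label{criterion}
Let $a\in L$ be separating and $b\in L$. Write $b=\sum b_\lambda$, where $b_\lambda\in M$ lies in the generalized $\lambda$-eigenspace of $\ad a$. If the $b_\lambda$ with $\lambda\ne0$ generate $M$, then $a,b$ generate $L$ as a Lie ring.
\end{prop}
\begin{Proof}
One has $L\otimes_{\F_p}F=M_0\oplus\cdots\oplus M_{d-1}$, where $M_0=M$ and the ideals $M_j$ are permuted cyclically by ${\rm Id}\otimes\varphi$. The eigenvalues of $\ad a$ on $M_j$ lie in $\Lambda^{p^j}$. So for $0\ne\lambda\in\Lambda$ the generalized $\lambda$-eigenspace is contained in $M_0$, and the corresponding component of $b$ is $b_\lambda$.

Let $A$ be the subring generated by $a,b$. Then $A\otimes_{\F_p}F$ is a subalgebra which contains $b$ and is stable under $\ad a$. Hence it contains all $b_\lambda$ with $\lambda\ne0$, and therefore it contains $M_0$. Being stable under ${\rm Id}\otimes\varphi$, it contains every $M_j$. Thus $A=L$.
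\end{Proof}

\section{Classical Lie algebras}

In this section $M$ is classical, with root system $\Phi$, root lattice $Q$ and Weyl group $W$. Let $M=\mathfrak h\oplus\sum_{\alpha\in\Phi}M_\alpha$ be a standard root space decomposition. Since $p>3$, the roots define pairwise distinct nonzero linear forms on $\mathfrak h$, and $[M_\alpha,M_\beta]=M_{\alpha+\beta}$ whenever $\alpha+\beta\in\Phi$. The root spaces generate $M$.

For $\Gamma\subset\Phi$ let $\langle\Gamma\rangle$ be the set of roots which are sums of elements of $\Gamma$. If $\beta=\sum\alpha_i$ is such a root, then $(\beta,\alpha_i)>0$ for some $i$, so $\beta-\alpha_i$ is zero or a root. Induction on the number of summands gives
\begin{equation}\label{closure}
\langle\Gamma\rangle=\Phi\ \Longrightarrow\ \text{the spaces }M_\alpha\ (\alpha\in\Gamma)\text{ generate }M.
\end{equation}

\begin{lemm}\label{roots}
Every coset of $W$ in ${\rm Aut}\,\Phi$ contains an element $\gamma$ with the following properties.
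\begin{enumerate}
\item $Q/pQ$ is a cyclic $\F_p[\gamma]$-module.
\item There are $\alpha_1,\alpha_2\in\Phi$, possibly equal, such that the union $\Gamma$ of their $\gamma$-orbits satisfies $\langle\Gamma\rangle=\Phi$.
\end{enumerate}
\end{lemm}
\begin{Proof}
We name the cosets in the usual way, a left superscript giving the order in ${\rm Aut}\,\Phi/W$. If $\gamma$ fixes no nonzero vector, then every $\gamma$-orbit has sum zero. In that case $\langle\Gamma\rangle=\Phi\cap\Z\Gamma$ is a $\gamma$-stable closed subsystem.
\\[2mm]
(1) For $A_{n-1}$ let $\gamma$ be the cyclic permutation of $\varepsilon_1,\ldots,\varepsilon_n$, and for ${}^2A_{n-1}$ its negative. Put $\alpha_1=-\alpha_2=\varepsilon_1-\varepsilon_2$. The orbit of $\alpha_1$ spans $Q$, and $\Gamma$ contains the simple roots and their negatives.
\\[2mm]
(2) For the types $B_r,C_r,D_r,{}^2D_r$ we take $\gamma:\varepsilon_1\mapsto\varepsilon_2\mapsto\cdots\mapsto\varepsilon_r\mapsto\pm\varepsilon_1$. Here $Q/pQ=\F_p^r$ is generated by $\varepsilon_1$, so the first assertion holds.

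For $B_r$ take the sign $+$ and $\alpha_1=-\alpha_2=\varepsilon_1$. Then $\Gamma$ is the set of short roots.

For $C_r$ and ${}^2D_r$ take the sign $-$ and $\alpha_1=\alpha_2=\varepsilon_1-\varepsilon_2$. Then $\gamma^r=-1$. The set $\Gamma$ contains all $\varepsilon_i-\varepsilon_{i+1}$ ($i<r$) and $\varepsilon_r+\varepsilon_1$, so $\Z\Gamma=Q$.

For $D_r$ take the sign $+$, $\alpha_1=\varepsilon_1+\varepsilon_2$ and $\alpha_2=-\varepsilon_1-\varepsilon_3$. The orbit of $\alpha_1+\alpha_2=\varepsilon_2-\varepsilon_3$ has sum zero, so $\langle\Gamma\rangle$ contains all $\varepsilon_i-\varepsilon_j$. Adding these to $\alpha_1$ and $\alpha_2$ one obtains the remaining roots.
\\[2mm]
(3) For $G_2$ and $F_4$ take a Coxeter element. The short roots form one orbit or two orbits, respectively, and every long root is a sum of two short ones.

For ${}^3D_4$ take a Coxeter element of $W(F_4)={\rm Aut}\,D_4$ or its inverse. These two elements lie in the two cosets of order 3, and they have two orbits on $\Phi$.

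In these cases the characteristic polynomial is the 6th or the 12th cyclotomic polynomial. It is separable modulo $p$, so $Q/pQ$ is cyclic.
\\[2mm]
(4) For $E_6$ take $\gamma\in W$ of order 9, and for ${}^2E_6$ its negative. The characteristic polynomial is the 9th or the 18th cyclotomic polynomial. It is separable modulo $p$, so $Q/pQ$ is cyclic. As it is irreducible over $\mathbb Q$, a nonempty $\gamma$-stable closed subsystem has full rank, and its components are permuted transitively. The only proper subsystem of $E_6$ of rank 6 with isomorphic components is $3A_2$. So choose $\alpha_1$ arbitrarily, and if its orbit generates a subsystem $3A_2$, choose $\alpha_2$ outside that subsystem.
\\[2mm]
(5) For $E_7$ and $E_8$ take a Coxeter element. We find a single orbit $\Gamma$ with $\langle\Gamma\rangle=\Phi$, which proves both assertions.

In $E_8$ every orbit has 30 elements, and the characteristic polynomial is irreducible. As in (4), a proper subsystem $\langle\Gamma\rangle$ would be one of $D_8$, $A_8$, $2A_4$, $2D_4$, $4A_2$, $8A_1$. These have $112,72,40,48,24,16$ roots, and none of these numbers is divisible by 30.

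In $E_7$ every orbit has 18 elements, and the only nonzero proper $\gamma$-stable rational subspaces are a line and a hyperplane. Choose $\alpha_1$ outside the hyperplane. Then $\langle\Gamma\rangle$ has rank 7. The proper closed subsystems of rank 7 are
$$A_7,\quad A_1+D_6,\quad A_2+A_5,\quad A_1+2A_3,\quad 3A_1+D_4,\quad 7A_1,$$
with $56,62,36,26,30,14$ roots. Only 36 is divisible by 18. But for $A_2+A_5$ the component $A_2$ would span a $\gamma$-stable plane.
\end{Proof}

The automorphism group of $M$ is the semidirect product of the adjoint Chevalley group $\cal G$ and the group of graph automorphisms (\cite{S61}). Hence ${\cal G}\sigma={\cal G}\rho\sigma_0$, where $\rho$ is a graph automorphism and $\sigma_0$ is the Frobenius map which fixes a Chevalley basis. By the Lang--Steinberg theorem (\cite[Theorem 10.1]{S68}) all elements of ${\cal G}\sigma$ are conjugate under $\cal G$. Consequently,
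\begin{equation}\label{lang}
\begin{array}{c}\text{for every }\gamma\in W\rho\text{ the root space decomposition can be chosen so that}\\ \sigma(\mathfrak h)=\mathfrak h\ \text{ and }\ \sigma(M_\alpha)=M_{\gamma\alpha}\ \text{ for all }\alpha\in\Phi.\end{array}
\end{equation}

\begin{lemm}\label{torus}
Let $\gamma\in W\rho$ be as in Lemma \ref{roots}, and let $\mathfrak h$ be as in (\ref{lang}). There is a separating element $a\in L\cap\mathfrak h$ for which the values $\alpha(a)$, $\alpha\in\Phi$, are nonzero and pairwise distinct.
\end{lemm}
\begin{Proof}
Let $V\subset\mathfrak h^*$ be the $\F_p$-span of the roots. It is an $\F_p$-form of $\mathfrak h^*$. The element $\gamma$ acts on it, with $(\gamma\beta)(\sigma h)=\beta(h)^q$ for $\beta\in V$ and $h\in\mathfrak h$. Being a quotient of $Q/pQ$, the module $V$ is cyclic, say $V\cong\F_p[T]/(g)$.

Choose $\lambda$ and $\Lambda$ by Lemma \ref{normal}. There is an $\F_p$-linear bijection $\xi:V\to\Lambda$ with $\xi(\gamma\beta)=\xi(\beta)^q$. Let $a\in\mathfrak h$ be the element with $\beta(a)=\xi(\beta)$ for all $\beta\in V$. Then $(\gamma\beta)(\sigma a)=\xi(\beta)^q=(\gamma\beta)(a)$, whence $\sigma a=a$. The other assertions follow from the properties of $\xi$ and $\Lambda$.
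\end{Proof}

The next lemma takes the place of Zariski density.

\begin{lemm}\label{move}
Let $0\ne z\in L$, and let $\chi_1,\chi_2$ be nonzero linear forms on $M$. There is an automorphism $\psi$ of $L$ with $\chi_1(\psi z)\ne0$ and $\chi_2(\psi z)\ne0$.
\end{lemm}
\begin{Proof}
(1) Let $\cal E$ be the set of long root vectors of $M$, with respect to any standard decomposition, which lie in $L$. Apply (\ref{lang}) with $\gamma=\rho$. The root space of the highest root is then $\sigma$-stable, so ${\cal E}\ne\emptyset$.

The $\cal G$-module $M$ is irreducible with $p$-restricted highest weight. By Steinberg's restriction theorem (\cite[Theorem 13.3]{S68}) it remains irreducible for the group of $\sigma$-fixed points of $\cal G$. This group preserves $\cal E$, and therefore $\cal E$ spans $M$.

For $u\in{\cal E}$ and $t\in F$ the map
$$E_u(t):={\rm Id}+t\,\ad u+\tfrac12t^2(\ad u)^2$$
is an automorphism of $M$. It preserves $L$ if $t\in k$.
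\\[2mm]
(2) Consider the span of all vectors $E_{u_1}(t_1)\cdots E_{u_N}(t_N)z$ with $N\ge0$, $u_i\in{\cal E}$, $t_i\in F$. It is stable under all $E_u(t)$, hence under all $\ad u$. So it is a nonzero ideal, and equals $M$. Thus for each $j=1,2$ there is a sequence $u_1,\ldots,u_N$ for which the polynomial
$$f_j(t_1,\ldots,t_N):=\chi_j\big(E_{u_1}(t_1)\cdots E_{u_N}(t_N)z\big)$$
is nonzero. Concatenating the two sequences, we may use the same one for both $j$. The nonzero polynomial $f_1f_2$ has degree at most $4<q$ in each variable. Hence it does not vanish on all of $k^N$.
\end{Proof}

\begin{theo}\label{classical}
Let $L$ be a simple Lie algebra of classical type over a finite field of characteristic $p>3$. For every nonzero $z\in L$ there is $y\in L$ such that $y,z$ generate $L$ as a Lie ring.
\end{theo}
\begin{Proof}
Choose $\gamma,\alpha_1,\alpha_2,\Gamma$ by Lemma \ref{roots}, and $\mathfrak h$ and $a$ by Lemma \ref{torus}. By Lemma \ref{move} there is an automorphism $\psi$ of $L$ such that $b:=\psi z$ has nonzero components in $M_{\alpha_1}$ and $M_{\alpha_2}$. Since $\sigma b=b$, it has a nonzero component in $M_\alpha$ for every $\alpha\in\Gamma$. These components generate $M$ by (\ref{closure}).

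The root spaces are exactly the eigenspaces of $\ad a$ for the nonzero eigenvalues. So Proposition \ref{criterion} shows that $a,b$ generate $L$. Put $y:=\psi^{-1}a$.
\end{Proof}

\section{Lie algebras of Cartan and Melikian type}

Now let $M$ be nonclassical, with $G$ and $X$ as in the introduction. Let $s$ be the largest degree with $X_s\ne\{0\}$. We first show that the passage from $M$ to $X$ loses nothing, although $G$ may be larger than $X$.

\begin{lemm}\label{graded}
A subalgebra $A$ of $M$ with $X\subset\gr A$ is equal to $M$.
\end{lemm}
\begin{Proof}
Let $J:=\{y\in A\mid[y,M]\subset A\}$ be the kernel of the action of $A$ on $M/A$. By (G4) we have $\dim A>(\dim M/A)^2$, so $J\ne\{0\}$. Then $\gr J$ is a nonzero graded ideal of $\gr A$. By (G2) it contains a nonzero element of negative degree, and by (G1) it contains $X$. Since $X$ is perfect, $X\subset\gr J^{(i)}$ holds for all $i$. Thus the last term of the derived series of $J$ is nonzero.

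On the other hand $[J^{(1)},M]\subset[J,A]\subset J$. Inductively, for $i\ge1$,
$$[J^{(i+1)},M]\subset[J^{(i)},[J^{(i)},M]]\subset[J^{(i)},J^{(i-1)}]\subset J^{(i)}.$$
So that last term is an ideal of $M$. It is contained in $A$, and $M$ is simple.
\end{Proof}

By uniqueness the natural filtration is $\sigma$-stable. Hence it comes from a filtration of $L$, and $\sigma$ acts on $G$ and on $X$. Let $X_i^\sigma$ be the $k$-space of fixed points in $X_i$.

According to (G3), $X_0^\sigma$ is the full algebra $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{csp}$ of the $k$-space $X_{-1}^\sigma$. In the last two cases we use that the symplectic form is unique up to a scalar, so that it can be chosen over $k$.

\begin{lemm}\label{element}
There is a separating element $a\in L\cap M_{(0)}$ whose image $\bar a$ in $G_0$ lies in $X_0$ and has the following eigenvalues on $X_{-1}$.
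\begin{enumerate}
\item For $\mathfrak{gl}$: elements $\mu_1,\ldots,\mu_m$ which are linearly independent over $\F_p$.
\item For $\mathfrak{sl}$: elements $\mu_1,\ldots,\mu_m$ whose only $\F_p$-linear relations are the multiples of $\sum\mu_i=0$.
\item For $\mathfrak{sp}$: $\pm\mu_1,\ldots,\pm\mu_r$, where the $\mu_i$ are linearly independent over $\F_p$.
\item For $\mathfrak{csp}$: $\nu\pm\mu_1,\ldots,\nu\pm\mu_r$, where $\nu,\mu_1,\ldots,\mu_r$ are linearly independent over $\F_p$.
\end{enumerate}
\end{lemm}
\begin{Proof}
Apply Lemma \ref{normal} to the polynomial
$$T^m-1,\qquad 1+T+\cdots+T^{m-1},\qquad T^r+1,\qquad (T^r+1)(T-1),$$
respectively.

In the first two cases $\sigma^m\lambda=\lambda$. Identify $X_{-1}^\sigma$ with $\F_{q^m}$ and let $\bar a$ be the multiplication by $\lambda$. Its eigenvalues are $\mu_i:=\sigma^{i-1}\lambda$.

In the third case $\sigma^r\lambda=-\lambda$. The form $(v,w)\mapsto{\rm Tr}_{\F_{q^{2r}}/k}(\lambda v\,\sigma^rw)$ on $\F_{q^{2r}}$ is alternating and nondegenerate, and the multiplication by $\lambda$ is skew for it. Symplectic spaces of equal dimension are isometric, so this yields $\bar a$.

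In the fourth case put $\nu:=(\lambda+\sigma^r\lambda)/2$. Then $\nu\in k$ and $\sigma^r(\lambda-\nu)=-(\lambda-\nu)$. The $r+1$ elements $\nu$ and $\mu_i:=\sigma^{i-1}(\lambda-\nu)$, $1\le i\le r$, span $\Lambda$. Hence they are independent. Apply the previous construction to $\lambda-\nu$ and add $\nu\,{\rm Id}$.

In all cases the eigenvalues of $\bar a$ on $X_{-1}$ lie in $\Lambda$. The space $X_-$ is generated by $X_{-1}$, and for $i\ge0$ the space $G_i$ embeds into ${\rm Hom}(X_{-1},G_{i-1})$ by (G2). So all eigenvalues of $\ad\bar a$ on $G$ lie in $\Lambda$. These are the eigenvalues of $\ad a$ on $M$, for any preimage $a\in L\cap M_{(0)}$ of $\bar a$.
\end{Proof}

\begin{prop}\label{ends}
There are a degree $t>0$ and a $\sigma$-stable sum $U$ of generalized eigenspaces of $\ad\bar a$ in $X_t$ with the following properties.
\begin{enumerate}
\item The eigenvalues of $\ad\bar a$ on $X_{-1}\oplus U$ are nonzero and have multiplicity one.
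\item $X_{-1}\oplus U$ generates $X$.
\end{enumerate}
\end{prop}
\begin{Proof}
Let $B$ be the subalgebra generated by $X_{-1}\oplus U$. It contains $X_-$. By the Poincar\'e--Birkhoff--Witt theorem the $X_-$-module generated by $X_s$ is an ideal of $X$, so it equals $X$. For the second assertion it therefore suffices to show $X_s\subset B$. Put $\omega:=x^{(\tau)}$.
\\[2mm]
(1) In the following cases we take $U:=X_s$, so only the first assertion needs proof. Let $\mu$ be the trace of $\bar a$ on $X_{-1}$.
\\[2mm]
(i) For $X=W(m;\un)$ the space $X_s$ is spanned by the $\omega\partial_i$. As an $X_0$-module it is $F\omega\otimes X_{-1}$, and $\bar a$ acts on $F\omega$ by $\mu$. The eigenvalues on $U$ are $\mu_i+\mu$.
\\[2mm]
(ii) For $X={\cal M}(\un)$ the spaces $X_{-1}$ and $X_s$ are spanned by the $\tilde\partial_i$ and the $\omega\tilde\partial_i$, respectively, and again $X_s\cong F\omega\otimes X_{-1}$. An element $D\in X_0$ acts on $F\omega$ by $-{\rm div}\,D$, and it has trace $3\,{\rm div}\,D$ on $X_{-1}$. As $p=5$, the eigenvalues on $U$ are $\mu_i+3\mu$.
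\\[2mm]
(iii) For $X=S(m;\un)^{(1)}$ the space $X_s$ is spanned by the elements $\partial_j(\omega)\partial_i-\partial_i(\omega)\partial_j$. As an $X_0$-module it is $\wedge^2X_{-1}$. The eigenvalues on $U$ are $\mu_i+\mu_j$, $i<j$.
\\[2mm]
(iv) For $X=K(2r+1;\un)^{(1)}$ with $p\nmid 2r+4$ one has $X_s=F\omega$ and $s\equiv-(2r+4)\pmod p$. The algebra $\mathfrak{sp}$ annihilates $\omega$, and the element of $X_0$ which is the identity on $X_{-1}$ acts on $X_s$ by $-s$. The eigenvalue on $U$ is $(2r+4)\nu$.
\\[2mm]
In each of these cases the first assertion is immediate from Lemma \ref{element}. In (iii) one uses $m\ge3$.
\\[2mm]
(2) There remain $X=H(2r;\un)^{(2)}$, and $X=K(2r+1;\un)^{(1)}$ with $p\mid2r+4$. Here $X_s$ and $X_{-1}$ carry the same eigenvalues, so we go down one degree.

In the Hamiltonian case we identify $X$ with the span of the $x^{(c)}$, $c\ne\tau$, modulo the constants, under the Poisson bracket
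$$\{f,g\}=\sum_{i=1}^r\big(\partial_if\,\partial_{i+r}g-\partial_{i+r}f\,\partial_ig\big).$$
In the contact case $X$ is the span of the $x^{(c)}$, $c\ne\tau$, under
$$[f,g]=\Delta(f)\,\partial_mg-\Delta(g)\,\partial_mf+\{f,g\},\qquad\Delta(f):=2f-\sum_{i\le2r}x_i\partial_if.$$
In both cases $X$ is an ideal of $X\oplus F\omega$, and $X_0$ annihilates $\omega$. The space $X_{-1}$ is spanned by $x_1,\ldots,x_{2r}$. Moreover $X_s=[X_{-1},\omega]\cong X_{-1}$ and $X_{s-1}=[X_{-1},X_s]$.

Let $v_1,\ldots,v_{2r}$ be a basis of $X_{-1}$ consisting of eigenvectors of $\bar a$, with eigenvalues $\lambda_1,\ldots,\lambda_{2r}$. The vectors $[v_i,[v_j,\omega]]$ span $X_{s-1}$ and have the eigenvalues $\lambda_i+\lambda_j$. By Lemma \ref{element}, $\lambda_i+\lambda_j=2\lambda_l$ holds only for $i=j=l$. Hence
$$U:=\sum_iF(\ad v_i)^2\omega$$
is the sum of the generalized eigenspaces of $X_{s-1}$ for the eigenvalues $2\lambda_i$. In particular it is $\sigma$-stable. The $4r$ elements $\lambda_i,2\lambda_i$ are nonzero and pairwise distinct. This proves the first assertion.
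\\[2mm]
(3) We prove the second assertion in the situation of (2). The $v_i$ need not be compatible with the heights $n_i$, so we cannot assume that they are coordinates.
\\[2mm]
(i) Let ${\cal O}'$ be the divided power algebra in $x_1,\ldots,x_{2r}$, and let $\omega'$ be its top monomial. We claim that $(\ad v_i)^2\omega'\in B$. In the Hamiltonian case $\omega'=\omega$. In the contact case $1\in X_{-2}\subset B$, and $\ad1=2\partial_m$ commutes with all $\ad v_i$. So the claim follows by applying $(\ad1)^{\tau_m}$ to $(\ad v_i)^2\omega$.

On ${\cal O}'$ the maps $\ad v_i$ act as commuting derivations, which form a basis of $F\partial_1+\cdots+F\partial_{2r}$. As a module for these derivations, ${\cal O}'$ is generated by $\omega'$. Every monomial of degree greater than $2r$ in the $\ad v_i$ is divisible by a square. Hence $B$ contains all homogeneous elements of ${\cal O}'$ of degree less than $\deg\omega'-2r$. Since $\deg\omega'\ge8r$, this includes all quadratic and all cubic elements.
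\\[2mm]
(ii) The quadratic elements form $\mathfrak{sp}(X_{-1})$. The span of all $(\ad v)^2\omega$, $v\in X_{-1}$, is a homomorphic image of the irreducible $\mathfrak{sp}(X_{-1})$-module $S^2X_{-1}$. It contains $U\ne\{0\}$, and therefore it lies in $B$. In particular
$$x^{(\tau-2e_1)}=(\ad x_{r+1})^2\omega\in B.$$
Now
$$\{x_1^{(3)},x^{(\tau-2e_1)}\}=\binom{\tau_1}2x^{(\tau-e_{r+1})}=x^{(\tau-e_{r+1})}.$$
The additional term of the contact bracket is $-x_1^{(3)}x^{(\tau-2e_1-e_m)}$. It vanishes because $\binom{\tau_1+1}3\equiv0\pmod p$. So $B\cap X_s\ne\{0\}$. As $X_s$ is irreducible under $\mathfrak{sp}(X_{-1})$, we obtain $X_s\subset B$.
\end{Proof}

\begin{theo}\label{main}
Every simple Lie algebra over a finite field of characteristic $p>3$ is generated by two elements. The two elements can be chosen to generate it as a Lie ring.
\end{theo}
\begin{Proof}
By Theorem \ref{classical} we may assume that $M$ is nonclassical. Choose $a$ by Lemma \ref{element} and $U$ by Proposition \ref{ends}. Let $\Omega$ be the set of eigenvalues of $\ad\bar a$ on $X_{-1}\oplus U$. It is $\sigma$-stable. For $\lambda\in\Omega$ let $i(\lambda)\in\{-1,t\}$ be the degree of the corresponding eigenline.

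Let $N_\lambda$ be the space of those generalized $\lambda$-eigenvectors of $\ad a$ in $M_{(i(\lambda))}$ whose image in $G_{i(\lambda)}$ lies in $X$. The space $N_\lambda$ maps onto the eigenline of $\lambda$, and $\sigma(N_\lambda)=N_{\sigma\lambda}$.

Take one $\lambda$ from each $\sigma$-orbit in $\Omega$, and let $e$ be the length of its orbit. Since $N_\lambda$ is $\sigma^e$-stable, it contains a $\sigma^e$-fixed vector $b_\lambda$ with nonzero image in $G_{i(\lambda)}$. Put $b_{\sigma^j\lambda}:=\sigma^jb_\lambda$ and
$$b:=\sum_{\lambda\in\Omega}b_\lambda.$$
Then $\sigma b=b$, that is, $b\in L$.

Let $A$ be the subalgebra of $M$ generated by the $b_\lambda$. Then $\gr A$ contains $X_{-1}\oplus U$, and hence it contains $X$. Lemma \ref{graded} gives $A=M$. As $0\notin\Omega$, Proposition \ref{criterion} shows that $a,b$ generate $L$ as a Lie ring.
\end{Proof}

\section{Nonsolvable Lie algebras}

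\begin{theo}\label{thompson}
Let $L$ be a Lie algebra over a finite field of characteristic $p>3$, or a finite Lie ring of order prime to $6$. If any two elements of $L$ generate a solvable subring, then $L$ is solvable.
\end{theo}
\begin{Proof}
Suppose that $L$ is not solvable. The last term $P$ of its derived series is a nonzero perfect Lie ring. Let $I$ be a maximal ideal of $P$. Then $P/I$ is a simple Lie algebra over $\F_p$ for some prime $p>3$. By Theorem \ref{main} it is generated by two elements. Preimages of these generate a nonsolvable subring of $L$.
\end{Proof}

Together with the theorem of Bois, Theorem \ref{main} answers Question 2.3 of \cite{GKPS} for all perfect fields of characteristic $p>3$.

\begin{theo}\label{perfect}
Every simple Lie algebra $L$ over a perfect field $k$ of characteristic $p>3$ is generated by two elements.
\end{theo}
\begin{Proof}
By Theorem \ref{main} we may assume that $k$ is infinite. Since $k$ is perfect, $L\otimes_k\bar k$ is a direct sum of simple algebras $M_j$. Each $M_j$ is 2-generated by \cite[Theorem A]{Bo}, and its generating pairs form a Zariski open set. So we can choose generating pairs $(a_j,b_j)$ with $\ad a_j$ not nilpotent. After scaling the $a_j$, no two of the maps $\ad a_j$ have a nonzero eigenvalue in common.

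The subalgebra $A$ generated by $\sum a_j$ and $\sum b_j$ projects onto every $M_j$. Its generalized eigenspace for a nonzero eigenvalue of $\ad a_j$ is nonzero and lies in $M_j$. Hence $A\cap M_j$ is a nonzero ideal of $M_j$, and so $A=L\otimes_k\bar k$. The generating pairs of $L\otimes_k\bar k$ thus form a nonempty open set. As $k$ is infinite, this set meets $L\times L$.
\end{Proof}

The perfectness of $k$ cannot be dropped. Let $k=\F_p(t_1,\ldots,t_4)$ and $k_1=k^{1/p}$, and regard $\mathfrak{sl}(2,k_1)$ as a simple Lie algebra over $k$. For any two of its elements $a,b$, the field $k_0:=k(\tr\,a^2,\tr\,ab,\tr\,b^2)$ is a proper subfield of $k_1$. The identity $[a,[a,b]]=2\,\tr(a^2)\,b-2\,\tr(ab)\,a$ shows that $k_0a+k_0b+k_0[a,b]$ is a subalgebra, and it is proper for dimension reasons.

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bois, Generators of simple Lie algebras in arbitrary characteristics, {\em Math. Z.} 262 (2009), 715--741.

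\bibitem{BTV} K. Bowman, D. A. Towers, V. R. Varea, Two generator subalgebras of Lie algebras, arXiv:0704.2723.

\bibitem{CJZ} O. Cantor, U. Jezernik, A. Zozaya, Two-generation of traceless matrices over finite fields, arXiv:2404.11240.

\bibitem{CKS} R. K. Choudhary, H. Kishnani, A. Singh, 2-generation of Chevalley Lie algebras over finite fields, arXiv:2610.35537.

\bibitem{GKNP} F. Grunewald, B. Kunyavski\u\i, D. Nikolova, E. Plotkin, Two-variable identities in groups and Lie algebras, {\em Zap. Nauchn. Sem. POMI} 272 (2000), 161--176.

\bibitem{GK} R. Guralnick, W. Kantor, Probabilistic generation of finite simple groups, {\em J. Algebra} 234 (2000), 743--792.

\bibitem{GKPS} R. Guralnick, B. Kunyavski\u\i, E. Plotkin, A. Shalev, Thompson-like characterizations of the solvable radical, {\em J. Algebra} 300 (2006), 363--375.

\bibitem{Ku} M. Kuranishi, On everywhere dense imbedding of free groups in Lie groups, {\em Nagoya Math. J.} 2 (1951), 63--71.

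\bibitem{PS06} A. Premet, H. Strade, Classification of finite dimensional simple Lie algebras in prime characteristics, {\em Contemp. Math.} 413 (2006), 185--214.

\bibitem{PS08} A. Premet, H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, {\em J. Algebra} 320 (2008), 3559--3604.

\bibitem{S61} R. Steinberg, Automorphisms of classical Lie algebras, {\em Pacific J. Math.} 11 (1961), 1119--1129.

\bibitem{S68} R. Steinberg, Endomorphisms of linear algebraic groups, {\em Mem. Amer. Math. Soc.} 80 (1968).

\bibitem{St04} H. Strade, Simple Lie Algebras over Fields of Positive Characteristic I. Structure Theory, Expositions in Mathematics 38, {\em de Gruyter}, Berlin (2004).

\bibitem{St07} H. Strade, Lie algebras of small dimension, {\em Contemp. Math.} 442 (2007), 233--265.

\end{thebibliography}
\end{document}
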